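# Hausdorff dimension equals mass dimension for random walk ranges and unimodular sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the macroscopic Hausdorff dimension of the range of every transient random walk on $\mathbb Z^d$ is the upper growth exponent of its Green measure. This gives an explicit answer to a problem of Barlow and Taylor, for which only an implicit capacity index was known in general. We also obtain an exact test at the critical exponent, a Fourier formula, and the packing dimension. The Hausdorff result comes from a theorem that needs no independence: in every unimodular discrete space, the macroscopic Hausdorff dimension equals the upper mass dimension. This determines the dimension of the incipient infinite cluster in high dimensions and on the triangular lattice. We also answer a question of Baccelli, Haji-Mirsadeghi and Khezeli. The method combines the shell energies of Daw and Seuret with mass transport.

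## 1. Introduction

### 1.1 Definitions

A *space* is a countable set $V$ with a root $o$ and a pseudometric $\rho$ whose closed balls $B(x,r)$ are finite. Subsets of $\mathbb Z^d$ containing $0$ carry the sup norm $|\cdot|$ and the root $0$. The shells around $x$ are
$$S_0(x)=B(x,1),\qquad S_n(x)=B(x,2^n)\setminus B(x,2^{n-1}),$$
and we write $S_n=S_n(o)$.

A *gauge* is a nondecreasing $h:[0,\infty)\to[1,\infty)$ with $h(0)=1$ and $h(2r)\le Dh(r)$ for some constant $D$. The main example is $h_s(r)=(1\vee r)^s$, and a subscript $s$ refers to this gauge. Put $k(x,y)=1/h(\rho(x,y))$. For finite $A\subset V$, define
$$H_h(A)=\min\sum_i h(\operatorname{diam}A_i),\qquad \operatorname{Cap}_h(A)=\sup_\mu\frac{\mu(A)^2}{I(\mu)},\qquad I(\mu)=\sum_{x,y}k(x,y)\mu(x)\mu(y).$$
The minimum is over partitions of $A$, and the supremum is over nonzero measures on $A$. Both quantities are $0$ for $A=\emptyset$. We study three series:
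$$W_h=\sum_{n\ge0}\frac{\operatorname{Cap}_h(S_n)}{h(2^n)},\qquad M_h=\sum_{n\ge0}\frac{H_h(S_n)}{h(2^n)},\qquad U_h=\sum_{x\in V}k(o,x).$$

The macroscopic Hausdorff, lower Hausdorff, and upper mass (or Minkowski) dimensions are
$$\operatorname{Dim}_H=\inf\{s>0:M_s<\infty\},\qquad \operatorname{Dim}_L=\inf\{s>0:2^{-ns}H_s(S_n)\to0\},$$
$$\operatorname{Dim}_M=\limsup_{r\to\infty}\frac{\log\#B(o,r)}{\log r}=\inf\{s>0:U_s<\infty\}.$$

For $A\subset\mathbb Z^d$, let $N_j(A)$ count the dyadic cubes of side $2^j$ that meet $A$. The discrete packing dimension (upper entropy index) of $V\subset \mathbb Z^d$ is
$$\operatorname{Dim}_P=\inf\Big\{s>0:\ \max_{0\le j\le(1-\varepsilon)n}2^{-s(n-j)}N_j(S_n)\to0\ \text{ for every }\varepsilon\in(0,1)\Big\}.$$

On $\mathbb Z^d$ these are the dimensions of Barlow and Taylor [4, 5]; see also [14]. The usual variations in the choice of cubes and shells do not affect them. They can differ: the set $\{0\}\cup\bigcup_n(\mathbb Z\cap[2^n,2^n+2^{n/2}])$ has $\operatorname{Dim}_H=0$ and $\operatorname{Dim}_M=1/2$.

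### 1.2 Random walks

Let $X$ be a transient random walk on $\mathbb Z^d$, with i.i.d. steps and $X_0=0$. Put
$$\mathcal R=\{X_n:n\ge0\},\qquad g(x)=\sum_{n\ge0}\mathbb P(X_n=x),$$
$$\Gamma(r)=\sum_{|x|\le r}g(x),\qquad \gamma=\limsup_{r\to\infty}\frac{\log\Gamma(r)}{\log r}.$$

Barlow and Taylor asked for $\operatorname{Dim}_H\mathcal R$ [5, Problem, p. 145]. They showed that it equals $\alpha$ when $g(x)\asymp|x|^{\alpha-d}$ [5, Corollary 7.9].

The best general results are due to Georgiou, Khoshnevisan, Kim and Ramos [8]. They proved $\operatorname{Dim}_M\mathcal R=\gamma$, which gives $\operatorname{Dim}_H\mathcal R\le\gamma$. They also characterized $\operatorname{Dim}_H\mathcal R$ by an abstract capacity condition. They call that index "very difficult to work with in general" and defer possible remedies to their closing section of open problems. To our knowledge, no explicit general formula was known, nor was it known whether the two dimensions always agree.

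**Theorem 1.** *Let $X$ be any transient random walk on $\mathbb Z^d$.*

**(a)** *Let $h$ be a gauge. If $\sum_xg(x)/h(|x|)<\infty$, then $W_h(\mathcal R)$, $M_h(\mathcal R)$ and $U_h(\mathcal R)$ are almost surely finite. Otherwise all three are almost surely infinite.*

**(b)** *Almost surely,*
$$\operatorname{Dim}_L\mathcal R=\operatorname{Dim}_H\mathcal R=\operatorname{Dim}_M\mathcal R=\gamma .$$

**(c)** *Almost surely,*
$$\operatorname{Dim}_P\mathcal R=\beta:=\sup_{0<\varepsilon<1}\ \limsup_{n\to\infty}\ \max_{0\le j\le(1-\varepsilon)n}\frac{\log_2\big(\Gamma(2^n)/\Gamma(2^j)\big)}{n-j}.$$

**(d)** *Suppose the possible steps generate $\mathbb Z^d$ as a group, and let $\varphi(\theta)=\mathbb Ee^{i\theta\cdot X_1}$. Exclude the case of $d=1$ with finite nonzero mean, where $\gamma=1$. Then, with $\inf\emptyset=d$,*
$$\gamma=\inf\Big\{s\in(0,d):\int_{[-\pi,\pi]^d}\operatorname{Re}\Big(\frac1{1-\varphi(\theta)}\Big)\frac{d\theta}{|\theta|^{d-s}}<\infty\Big\}.$$

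Thus $\mathcal R$ is a fractal in the sense of Barlow and Taylor, meaning $\operatorname{Dim}_H=\operatorname{Dim}_P$, exactly when $\gamma=\beta$. Part (b) contrasts with the small-scale theory. There, the Hausdorff dimension of the range of a Lévy process is the *lower* exponent of its expected occupation measure [15].

**Example.** For a walk on $\mathbb Z$ with positive steps, Wald's identity gives $\Gamma(r)\asymp r/\mathbb E[X_1\wedge r]$. Take $a_j=2^{2^j}$ and $\mathbb P(X_1=a_j)=c\,a_j^{-1/2}$. Then
$$\Gamma(r)\asymp\min(ra_j^{-1/2},a_j)\qquad\text{for } a_j\le r\le a_{j+1}.$$
The lower exponent of $\Gamma$ is $1/2$, while $\operatorname{Dim}_H\mathcal R=2/3$ and $\operatorname{Dim}_P\mathcal R=1$.

### 1.3 Unimodular spaces

A random space, possibly carrying marks, is *unimodular* [1, 2] if it satisfies the mass transport principle
$$\mathbb E\sum_xF(o,x)=\mathbb E\sum_xF(x,o).\tag{1}$$
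Here $F\ge0$ is any *invariant* function: it is a measurable, isomorphism-invariant function of the marked space and the two points, and it does not refer to the root. Examples include:

- Unimodular random graphs.
- Point-stationary sets $0\in\Phi\subset\mathbb Z^d$. These are the random sets with $\mathbb E\sum_{x\in\Phi}f(\Phi,x)=\mathbb E\sum_{x\in\Phi}f(\Phi-x,-x)$ for all measurable $f\ge0$.
- The space $V=\mathbb Z$ with $o=0$ and $\rho(m,n)=|X_m-X_n|$, where $(X_n)_{n\in\mathbb Z}$ has stationary increments and $|X_n|\to\infty$ as $|n|\to\infty$. Here (1) follows by shifting time in each term.

**Theorem 2.** *Let $(V,\rho,o)$ be unimodular.*

**(a)** *For each gauge $h$, almost surely $W_h$, $M_h$ and $U_h$ are all finite or all infinite.*

**(b)** *Almost surely, $\operatorname{Dim}_LV=\operatorname{Dim}_HV=\operatorname{Dim}_MV$.*

The capacity statement has a direct meaning. By Wiener's test [11], simple random walk in $d\ge3$ visits a set infinitely often exactly when $W_{d-2}=\infty$. For general sets, $M_{d-2}=\infty$ does not suffice [9]. For point-stationary sets it does.

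Next consider the incipient infinite cluster (IIC) of critical percolation. Its mass dimension in high dimensions is $4$, by Cames van Batenburg [6]. Its volume growth on the triangular lattice follows from Kesten [12] and Lawler, Schramm and Werner [13]. These results bound $\operatorname{Dim}_H$ from above. We know of no earlier proof of the matching lower bounds.

**Theorem 3.** *Almost surely, $\operatorname{Dim}_H(\mathrm{IIC})=4$ for nearest-neighbour bond percolation on $\mathbb Z^d$ with $d$ sufficiently large, and $\operatorname{Dim}_H(\mathrm{IIC})=91/48$ for site percolation on the triangular lattice.*

Finally, Baccelli, Haji-Mirsadeghi and Khezeli [2] defined the *unimodular Hausdorff dimension*
$$\operatorname{udim}_HV=\sup\{s\ge 0:\ \inf_R\mathbb E[R(o)^s]=0\}.$$
The infimum is over invariant, possibly randomized, radii $R(x)\in\{0\}\cup[1,\infty)$ such that the balls $B(x,R(x))$ with $R(x)>0$ cover $V$.

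They proved $\operatorname{udim}_H\le\operatorname{Dim}_H$ for point-stationary sets. They also placed $\operatorname{udim}_H$ between the lower and upper growth exponents of $w(B(o,r))$, for integrable nondegenerate invariant weights $w$. They asked whether it always equals the upper exponent when these exponents are deterministic [3, §2.2]. The answer is yes.

**Theorem 4.** *Let $V$ be a unimodular discrete metric space. Let $w\ge0$ be an invariant weight with $\mathbb Ew(o)<\infty$ that is almost surely not identically zero. Then*
$$\limsup_{r\to\infty}\frac{\log w(B(o,r))}{\log r}=\operatorname{Dim}_HV\quad\text{a.s.},\qquad \operatorname{udim}_HV=\operatorname{ess\,inf}\operatorname{Dim}_HV.$$

### 1.4 Method

Daw and Seuret [7] showed that $M_s=\infty$ if the set carries an infinite measure $\mu$ with $\sum_n2^{ns}I(\mu|_{S_n})<\infty$, where the energy uses the truncated kernel $(1\vee\rho)^{-s}$. They construct such measures, with a loss in the exponent, by using optimal covers and dividing shell masses by partial sums. The division rests on the Abel–Dini theorem: if $\sum a_n$ diverges, so does $\sum a_n/(a_1+\dots+a_n)$.

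We keep their shell energies, but give each point a mass equal to the reciprocal of its own truncated potential. This controls the energy automatically. Mass transport then moves the denominator to the root, where it becomes a partial sum of the series being tested. Abel–Dini applies with no loss in the exponent.

The other ingredients are classical: Ugaheri's nearest-point maximum principle, the second moment method, and Vitali's covering argument.

## 2. Elementary facts

We omit the subscript $h$ when it is fixed. The content $H$ is monotone and subadditive, and $\operatorname{Cap}$ is monotone.

Capacity is also subadditive. Write a measure on $A\cup A'$ as $\mu=\mu_1+\mu_2$, with $\mu_1$ on $A$ and $\mu_2$ on $A'$. Then $I(\mu)\ge I(\mu_1)+I(\mu_2)$, so
$$\mu(A\cup A')\le\sqrt{\operatorname{Cap}(A)I(\mu_1)}+\sqrt{\operatorname{Cap}(A')I(\mu_2)}\le\sqrt{(\operatorname{Cap}A+\operatorname{Cap}A')\,I(\mu)}.$$
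Since $\operatorname{Cap}(A)\le h(\operatorname{diam}A)$, it follows that $\operatorname{Cap}(A)\le H(A)\le\#A$. Hence
$$W_h\le M_h\le U_h,\qquad \operatorname{Dim}_L\le\operatorname{Dim}_H\le\operatorname{Dim}_M.\tag{2}$$

The quantity $2^{-(n+1)s}H_s(S_n)$ is nonincreasing in $s$, because $\operatorname{diam}S_n\le2^{n+1}$. So $2^{-ns}H_s(S_n)\to0$ for every $s>\operatorname{Dim}_L$.

For a weight $w:V\to[0,\infty)$, define its potential by
$$U^w(x)=\sum_yk(x,y)w(y).$$
By doubling of $h$, finiteness of $U^w(x)$ does not depend on $x$.

In a unimodular space, an invariant property that holds almost surely at $o$ holds almost surely at every point. To see this, apply (1) to $F(x,y)=\mathbf 1\{\text{the property fails at }y\}$.

## 3. Proof of Theorem 2

For $G\subset V$, define the truncated potential
$$u_G(y,r)=\sum_{z\in G\cap B(y,r)}k(y,z).$$
It is finite, and it is at least $1$ when $y\in G$.

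**Lemma 5 (shell energy).** *Let $G\subset V$, $x\in V$ and $n\ge1$. Put $c_n(x)=\operatorname{Cap}(S_n(x))/h(2^n)$. If $c_n(x)\le1/(2D)$, then*
$$\sum_{y\in G\cap S_n(x)}\frac{k(x,y)}{u_G(y,\rho(x,y))}\le2Dc_n(x).$$

*Proof.* Let $r=2^{n-1}$ and $A=G\cap S_n(x)$, which we may assume is nonempty. Define $\mu(y)=1/u_G(y,r)$ on $A$, and put $a=\mu(A)$ and $t=a/h(r)$.

Since $\mu(y)\mu(z)\le(\mu(y)^2+\mu(z)^2)/2$, the pairs at distance at most $r$ contribute to $I(\mu)$ at most
$$\sum_{y\in A}\mu(y)^2u_G(y,r)=a.$$
The remaining pairs contribute at most $a^2/h(r)=at$. Thus $\operatorname{Cap}(S_n(x))\ge a/(1+t)$, and
$$\frac t{1+t}\le\frac{\operatorname{Cap}(S_n(x))}{h(r)}\le Dc_n(x)\le\frac12.$$
This gives $t\le1$, and then $t\le2Dc_n(x)$.

Every $y\in A$ has $\rho(x,y)>r$, so its term in the statement is at most $\mu(y)/h(r)$. The sum is therefore at most $t$. ∎

**Lemma 6 (comparison of potentials).** *Let $V$ be unimodular, and let $v,w$ be invariant weights with $\mathbb Ev(o)<\infty$. Then $U^v(o)<\infty$ almost surely on the event $\{w(o)>0,\ U^w(o)<\infty\}$.*

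*Proof.* Fix $b\in\mathbb N$. Let $T=\{x:U^w(x)\le b\}$ and $w'=w\mathbf 1_T$. We claim that $U^{w'}\le Db$ everywhere.

This is clear if $T$ is empty. Otherwise, given $z\in V$, choose a point $x\in T$ nearest to $z$. For $y\in T$,
$$\rho(x,y)\le\rho(x,z)+\rho(z,y)\le2\rho(z,y),$$
so $k(z,y)\le Dk(x,y)$. Hence $U^{w'}(z)\le DU^w(x)\le Db$.

Now apply (1) to $F(x,y)=w'(x)k(x,y)v(y)$:
$$\mathbb E[w'(o)U^v(o)]=\mathbb E[v(o)U^{w'}(o)]\le Db\,\mathbb Ev(o)<\infty.$$
So $U^v(o)<\infty$ almost surely on $\{w(o)>0,\ U^w(o)\le b\}$. Take the union over $b$. ∎

**Proof of Theorem 2(a).** By (2), it suffices to show that $U_h<\infty$ almost surely on $\{W_h<\infty\}$. Fix $m\in\mathbb N$ and consider the invariant set
$$G=G_m=\Big\{x:\sum_{n>m}c_n(x)\le\frac1{2D}\Big\}.$$
Define
$$F(x,y)=\frac{k(x,y)}{u_G(y,\rho(x,y))}\quad\text{if }x,y\in G\text{ and }\rho(x,y)>2^m,$$
and $F(x,y)=0$ otherwise. Summing Lemma 5 over $n>m$ gives $\sum_yF(x,y)\le1$ for every $x$. By (1),
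$$\mathbb E\Bigg[\mathbf 1_G(o)\sum_{x\in G,\ \rho(o,x)>2^m}\frac{k(o,x)}{u_G(o,\rho(o,x))}\Bigg]\le1.\tag{3}$$

If $o\in G$ and $r'>r\ge2^m$, then
$$\sum_{x\in G,\ r<\rho(o,x)\le r'}\frac{k(o,x)}{u_G(o,\rho(o,x))}\ge1-\frac{u_G(o,r)}{u_G(o,r')}.$$
If $u_G(o,r')\to\infty$ as $r'\to\infty$, then every tail of the series in (3) is at least $1$, so that series diverges. Therefore (3) implies that $U^{\mathbf 1_G}(o)<\infty$ almost surely on $\{o\in G\}$.

Lemma 6, with $w=\mathbf 1_G$ and $v=1$, now gives $U_h<\infty$ almost surely on $\{o\in G_m\}$. The union of these events over $m$ is $\{W_h<\infty\}$. ∎

**Proof of Theorem 2(b).** Part (a), applied to rational exponents, gives $\operatorname{Dim}_H=\operatorname{Dim}_M$. It remains to show that $\operatorname{Dim}_M\le\operatorname{Dim}_L$.

Fix rationals $0<s<t$. If $\operatorname{Dim}_L<s$, then $2^{-ns}H_s(S_n)\to0$. Summing over shells gives $H_s(B(o,r))/r^s\to0$. So for some positive integers $K,b$, the root belongs to the invariant set
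$$G=\{x:\ \#B(x,K)\le b,\ \text{ and }H_s(B(x,r))<r^s\text{ for all }r>K\}.$$

Fix $K,b$ and $r\ge1$. Take an optimal partition $(A_i)$ of $A=G\cap B(o,r)$. Each piece satisfies $H_s(A_i)=h_s(\operatorname{diam}A_i)$, since otherwise refining it would lower the cost. If some piece had diameter $\delta>K$, then for $x\in A_i$ we would get
$$\delta^s=H_s(A_i)\le H_s(B(x,\delta))<\delta^s,$$
which is impossible.

Each piece therefore has diameter at most $K$, and so contains at most $b$ points. It also costs at least $1$. Consequently
$$\#(G\cap B(o,r))\le bH_s(A)\le b(2r)^s.$$
Thus $\mathbf 1_G$ has finite potential for the gauge $h_t$. By Lemma 6, $U_t<\infty$ almost surely on $\{o\in G\}$. Taking all $K,b,s,t$ completes the proof. ∎

## 4. Proof of Theorem 1

### Parts (a) and (b)

Let $Z=\sum_{n\ge0}1/h(|X_n|)$, so that $\mathbb EZ=\sum_xg(x)/h(|x|)$.

**Lemma 7.** *If $\mathbb EZ=\infty$, then $Z=\infty$ almost surely.*

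*Proof.* Let $Z_N$ be the sum over $n\le N$. For $u>0$, put $A_u=\{y:1/h(|y|)>u\}$. By doubling, $A_u-A_u\subset A_{u/D}$. The strong Markov property at the first visit to $A_u$ gives, for any starting point $x$,
$$\mathbb E_x\#\{n\le N:X_n\in A_u\}\le\mathbb E\,\#\{n\le N:X_n\in A_{u/D}\}.$$
Integrating over $u$ gives $\mathbb E_xZ_N\le D\,\mathbb EZ_N$. The Markov property then yields $\mathbb EZ_N^2\le2D(\mathbb EZ_N)^2$.

By the Paley–Zygmund inequality, $\mathbb P(Z\ge\frac12\mathbb EZ_N)\ge1/(8D)$ for every $N$. Hence $\mathbb P(Z=\infty)>0$. A finite permutation of the steps changes only finitely many positions, so the Hewitt–Savage law makes this probability $1$. ∎

If $\mathbb EZ<\infty$, then $U_h(\mathcal R)\le Z<\infty$ almost surely. By (2), all three series are finite.

Suppose instead that $\mathbb EZ=\infty$. Let $X'$ be an independent copy of $X$, with range $\mathcal R'$, and put $X_{-n}=-X'_n$. The two-sided walk has i.i.d. increments. By transience, $\mathbb Z$ with $\rho(m,n)=|X_m-X_n|$ has finite balls, so it is a unimodular space. In this space $U_h\ge Z=\infty$. Theorem 2(a) gives $W_h=\infty$ almost surely.

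A finite set of times has the same capacity and content as its image in $\mathbb Z^d$, because measures and covers can be pushed forward and lifted. By subadditivity and reflection,
$$\infty=W_h(\mathcal R\cup(-\mathcal R'))\le W_h(\mathcal R)+W_h(\mathcal R')\quad\text{a.s.}$$
Independence gives $\mathbb P(W_h(\mathcal R)<\infty)^2=0$. Together with (2), this proves (a).

Summation over dyadic shells shows that
$$\gamma=\inf\Big\{s>0:\sum_xg(x)/h_s(|x|)<\infty\Big\}.\tag{4}$$
So (a) gives $\operatorname{Dim}_H\mathcal R=\operatorname{Dim}_M\mathcal R=\gamma$.

By Lemma 7, the space of times has $\operatorname{Dim}_M\ge\gamma$. Theorem 2(b) and subadditivity of $H_s$ then give
$$\max(\operatorname{Dim}_L\mathcal R,\operatorname{Dim}_L\mathcal R')\ge\gamma\quad\text{a.s.}$$
By independence, $\operatorname{Dim}_L\mathcal R\ge\gamma$ almost surely. With (2), this proves (b). ∎

### Part (c)

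Let $\ell(A)=\#\{n\ge0:X_n\in A\}$. The strong Markov property gives
$$\mathbb E\ell(A)\le\Gamma(\operatorname{diam}A),\qquad \mathbb E[\ell(A)^2]\le2\,\mathbb E\ell(A)\,\Gamma(\operatorname{diam}A).\tag{5}$$
Covering $[-2r,2r]^d$ by $4^d$ cubes of diameter $r$ shows that $\Gamma(2r)\le4^d\Gamma(r)$. Write $\Gamma_n=\Gamma(2^n)$ and $B_n=[-2^n,2^n]^d$.

*Upper bound.* Let $Q$ be a dyadic cube of side $2^j$, with $j\le n$, that meets $B_n$. Let $Q^*$ be the concentric cube of three times the side. Restarting the walk at its first visit to $Q$ gives
$$\mathbb E\ell(Q^*)\ge\mathbb P(\mathcal R\cap Q\ne\emptyset)\,\Gamma_j.$$
The cubes $Q^*$ lie in $B_{n+2}$ and overlap at most $3^d$ times. Hence
$$\mathbb EN_j(\mathcal R\cap B_n)\le C\,\Gamma_n/\Gamma_j.$$
Let $s>t>\beta$ and $\varepsilon\in(0,1)$. For all large $n$,
$$\mathbb E\max_{j\le(1-\varepsilon)n}2^{-s(n-j)}N_j(\mathcal R\cap B_n)\le Cn\,2^{-(s-t)\varepsilon n}.$$
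This bound is summable, so the maximum tends to $0$ almost surely. Thus $\operatorname{Dim}_P\mathcal R\le\beta$.

*Lower bound.* Let $0<s<t<\beta$. There are $\varepsilon>0$ and a sequence of pairs $(n,j)$ such that
$$n\to\infty,\qquad j\le(1-\varepsilon)n,\qquad \Gamma_n/\Gamma_j\ge2^{t(n-j)}.$$
Put $p=4^{-d-2}$. By (5) and Paley–Zygmund, $\mathbb P(\ell(B_n)\ge\Gamma_n/2)\ge2p$.

Let $Y=\sum_Q\ell(Q\cap B_n)^2$, where the sum is over dyadic cubes of side $2^j$. By (5), $\mathbb EY\le2\Gamma_n\Gamma_j$, so $\mathbb P(Y>2\Gamma_n\Gamma_j/p)\le p$. By Cauchy–Schwarz, with probability at least $p$,
$$N_j(\mathcal R\cap B_n)\ge\frac{\ell(B_n)^2}{Y}\ge\frac p8\,2^{t(n-j)}.\tag{6}$$
Hence, with probability at least $p$, (6) holds for infinitely many of our pairs.

Suppose that $\operatorname{Dim}_P\mathcal R<s$ for such an outcome. Choose $\delta\in(0,1)$ with $d\delta/(1-\delta)\le s\varepsilon$. There is a finite constant $C$, depending on the outcome, such that the shells of $\mathcal R$ satisfy $N_j(S_l)\le C2^{s(l-j)}$ whenever $j\le(1-\delta)l$.

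The remaining shells lie within distance $2^{j/(1-\delta)}$ of $0$. For our pairs, the number of cubes of side $2^j$ that they meet is at most
$$4^d2^{dj\delta/(1-\delta)}\le4^d2^{s\varepsilon n}\le4^d2^{s(n-j)}.$$
Summing over $l\le n$ gives $N_j(\mathcal R\cap B_n)\le C'2^{s(n-j)}$. This contradicts (6), because $n-j\to\infty$.

Thus $\mathbb P(\operatorname{Dim}_P\mathcal R\ge s)\ge p$. Changing finitely many points does not change $\operatorname{Dim}_P$, so this probability is $1$ by Hewitt–Savage. ∎

### Part (d)

For $0<t<1$, consider the positive measure
$$\sigma_t(d\theta)=(2\pi)^{-d}\operatorname{Re}\frac1{1-t\varphi(\theta)}\,d\theta$$
on the torus. As $t\uparrow1$, its Fourier coefficients converge to $(g(x)+g(-x))/2$. So $\sigma_t$ converges weakly to a finite measure $\sigma$ with these coefficients.

Since the steps generate $\mathbb Z^d$, we have $\varphi\ne1$ away from $0$. There $\sigma$ has density $(2\pi)^{-d}\operatorname{Re}(1/(1-\varphi))$. Outside the excluded case, the renewal theorem [16, §24] states that $g(x)\to0$ as $|x|\to\infty$. Averaging the Fourier coefficients then gives
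$$\sigma(\{0\})=\lim_{r\to\infty}\frac{\Gamma(r)}{(2r+1)^d}=0.$$

Fix $0<s<d$, and put $q_n(x)=\exp(-\|x\|_2^2/4^n)$. By Poisson summation,
$$f_n(\theta):=\sum_xq_n(x)e^{i\theta\cdot x}=\pi^{d/2}2^{nd}\sum_{z\in\mathbb Z^d}\exp\big(-4^{n-1}\|\theta+2\pi z\|_2^2\big).$$
Comparison with geometric series gives
$$\sum_{n\ge0}2^{-ns}q_n(x)\asymp\frac1{h_s(|x|)},\qquad \sum_{n\ge0}2^{-ns}f_n(\theta)\asymp|\theta|^{s-d}\quad\text{on }[-\pi,\pi]^d\setminus\{0\}.$$
Also $\sum_xg(x)q_n(x)=\int f_n\,d\sigma$. By monotone convergence,
$$\sum_x\frac{g(x)}{h_s(|x|)}\asymp\int_{[-\pi,\pi]^d}\operatorname{Re}\Big(\frac1{1-\varphi(\theta)}\Big)\frac{d\theta}{|\theta|^{d-s}}.$$
Now use (4), noting that $\gamma\le d$ because $g$ is bounded. ∎

## 5. Proof of Theorem 3

Identify the vertices of the triangular lattice linearly with $\mathbb Z^2$. Let $\mathcal C$ be the open cluster of $0$, and let $\mathbb P_p$ be Bernoulli percolation. In both models, the IIC law $\mathbb Q$ is the limit on cylinder events of probability measures of the form
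$$d\mathbb Q_p=\psi_p(\#\mathcal C)\,d\mathbb P_p.$$

- In high dimensions, $\psi_p(n)=n/\mathbb E_p\#\mathcal C$ and $p\uparrow p_c$, by van der Hofstad and Járai [10].
- On the triangular lattice, $\psi_p(n)=\mathbf 1\{n=\infty\}/\mathbb P_p(\#\mathcal C=\infty)$ and $p\downarrow p_c$, by Kesten [12].

We first check that $\mathcal C$ is point-stationary under $\mathbb Q$. Let $\tau_x$ be the translation of configurations that moves $x$ to $0$. Fix a finite path from $0$ to $x$, and let $O$ be the cylinder event that this path is open.

On $O$, the translation $\tau_x$ preserves $\#\mathcal C$. Translation invariance of $\mathbb P_p$ therefore gives
$$\mathbb Q_p(A\cap O)=\mathbb Q_p(\tau_x(A\cap O))$$
for every cylinder event $A$. This identity passes to $\mathbb Q$, and then extends to all measurable $A$.

The event $\{x\in\mathcal C\}$ is a countable union of such events $O$. Making the union disjoint, we obtain
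$$\mathbb Q(A\cap\{x\in\mathcal C\})=\mathbb Q(\tau_xA\cap\{-x\in\mathcal C\}).$$
Hence, for measurable $f\ge0$,
$$\mathbb E_{\mathbb Q}[\mathbf 1_{\{x\in\mathcal C\}}f(\mathcal C,x)]=\mathbb E_{\mathbb Q}[\mathbf 1_{\{-x\in\mathcal C\}}f(\mathcal C+x,x)].$$
Summing over $x$ proves point-stationarity. Theorem 2 now gives $\operatorname{Dim}_H\mathcal C=\operatorname{Dim}_M\mathcal C$ almost surely.

It remains to identify $\operatorname{Dim}_M$. Let $v_r=\#(\mathcal C\cap[-r,r]^d)$. In high dimensions, $\log v_r/\log r\to4$ almost surely [6, Theorem 1].

On the triangular lattice, let $\pi_r$ be the critical probability that $0$ is connected to distance $r$. Kesten [12] proved that $\mathbb E_{\mathbb Q}v_r\asymp r^2\pi_r$, and that
$$\mathbb Q\big(\varepsilon\le v_r/(r^2\pi_r)\le\varepsilon^{-1}\big)\to1\quad\text{as }\varepsilon\downarrow0,\text{ uniformly in }r.$$
Also $\pi_r=r^{-5/48+o(1)}$ by [13].

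The expectation bound and Borel–Cantelli along dyadic radii give $\operatorname{Dim}_M\mathcal C\le91/48$. The second estimate gives $\log v_r/\log r\to91/48$ in probability, and hence almost surely along a subsequence. So $\operatorname{Dim}_M\mathcal C=91/48$ almost surely. ∎

## 6. Proof of Theorem 4

*Weights.* Fix a rational $s>0$ and use the gauge $h_s$. Lemma 6, with the constant $1$ as the weight of finite potential, shows that almost surely $U_s<\infty$ implies $U^w(o)<\infty$.

Conversely, suppose $U^w(o)<\infty$, and take $x$ with $w(x)>0$. Then $U^w(x)<\infty$. The conclusion of Lemma 6 holds almost surely at every point, so the constant weight $1$ has finite potential at $x$. Hence $U_s<\infty$.

The two series thus have the same convergence exponent. So the upper growth exponent of $w(B(o,r))$ is $\operatorname{Dim}_MV$, which equals $\operatorname{Dim}_HV$ by Theorem 2.

*Unimodular dimension.* The unimodular Billingsley lemma [2, 3] gives
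$$\operatorname{udim}_HV\le\operatorname{ess\,inf}\operatorname{Dim}_MV.$$
For the reverse inequality, let $0<s<\operatorname{ess\,inf}\operatorname{Dim}_MV$ and $\lambda>0$. Almost surely, every $x$ has a least integer $r(x)\ge1$ with
$$\#B(x,r(x))\ge\lambda r(x)^s.$$
Choose an integer $K$ with $\mathbb P(r(o)>K)\le1/\lambda$.

For $i=K,K-1,\dots,1$ in turn, select a maximal family of balls $B(x,r(x))$ with $r(x)=i$ that are disjoint from each other and from those already selected.

This can be done invariantly, in rounds. In each round, give the remaining candidate centres fresh independent uniform labels. Select each candidate whose label is smaller than those of all other candidates whose balls meet its own. Then discard the candidates whose balls meet a selected ball. Each candidate has finitely many competitors, so almost surely it is eventually selected or discarded.

Let $T$ be the set of selected centres. The selected balls are disjoint, so (1) gives
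$$\lambda\,\mathbb E[\mathbf 1_T(o)r(o)^s]\le\mathbb E[\mathbf 1_T(o)\#B(o,r(o))]=\mathbb E\,\#\{y\in T:o\in B(y,r(y))\}\le1.$$

If $r(x)\le K$, then $B(x,r(x))$ meets a selected ball $B(y,r(y))$ with $r(y)\ge r(x)$. Thus $x\in B(y,2r(y))$. We therefore obtain an invariant covering by setting $R=2r$ on $T$, $R=1$ on $\{r>K\}$, and $R=0$ elsewhere. It satisfies
$$\mathbb E[R(o)^s]\le(2^s+1)/\lambda.$$
Letting $\lambda\to\infty$ shows that $\operatorname{udim}_HV\ge s$. Hence
$$\operatorname{udim}_HV=\operatorname{ess\,inf}\operatorname{Dim}_MV=\operatorname{ess\,inf}\operatorname{Dim}_HV.\qquad ∎$$
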